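# Trading-volume maximization by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesari and Colomboni proved that a broker maximizing the number of trades has minimax regret $\Theta(\ln T)$ under full feedback. We prove each half of this theorem in a few lines, with better constants. The upper bound counts the possible ranks of two traders. The lower bound maximizes one quadratic. We also shorten the proofs of their two-bit results. Separately, we find the sharp full-feedback constant and close the logarithmic gap they left open for two-bit feedback.

## 1. Setting and results

Valuations $V_1,V_2,\dots\in[0,1]$ are i.i.d. with an unknown continuous cdf $F$. In round $t$ the broker posts a price $P_t$, and a trade occurs if $P_t$ lies between $V_{2t-1}$ and $V_{2t}$. With *full feedback* the broker then sees both valuations. With *two-bit feedback* it sees one sign per trader: $+1$ if the valuation is at most $P_t$, and $-1$ otherwise. Algorithms may be randomized. The regret $R_T$ is the expected number of trades lost in $T$ rounds, relative to the best fixed price for $F$.

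Write $\mu=2F-1$, so a sign observed at price $p$ has mean $\mu(p)$. That price yields a trade with probability $2F(p)(1-F(p))=\frac12-\frac12\mu(p)^2$. By continuity, the maximum is $\frac12$. Hence

$$
R_T=\sum_{t=1}^T r_t,\qquad r_t=\tfrac12-\Pr(\text{trade in round }t)=\tfrac12\,\mathbb E\,\mu(P_t)^2. \tag{1}
$$

### Previous results

The best results I know are those of Cesari and Colomboni [1]. Theorem numbers and comparisons refer to their arXiv version.

Their main theorem concerns full feedback. *Follow the Empirical Median* (FEM) first posts $\frac12$, and afterwards posts the average of the two middle valuations seen so far.

- FEM has $R_T\le\frac12+\frac\pi2(1+\ln(T-1))$ for $T\ge2$ [1, Theorem 1].
- Every algorithm has $R_T\ge c\ln T$ on some 2-Lipschitz cdf [1, Theorem 2]. The proof gives $c\approx0.0002$ for $T\ge144$.

For two-bit feedback and $M$-Lipschitz cdfs, their *Median Binary Search* (MBS) has $R_T\le2+6\log_2(MT)\ln T$. They prove a lower bound $\Omega(\ln(MT))$, which becomes $\Omega(T)$ if $F$ is only continuous [1, Theorems 3, 4, 7]. They pose closing the $\ln T$ gap as an open problem. Their complementary results for distributions with atoms are not treated here.

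### What is new

The main contribution is the proof of the following theorem, which occupies Section 2.

**Theorem 1 (full feedback).** Let $T\ge1$.

(a) For every continuous $F$, FEM has $R_T\le\frac12+\frac34\ln T$.

(b) Every algorithm has $R_T\ge\frac1{16}\ln T$ for some 2-Lipschitz $F$.

Since $\ln T\le1+\ln(T-1)$ for $T\ge2$, this implies Theorems 1 and 2 of [1], with the same algorithm and hypotheses. Section 3 does the same for their Theorems 3, 4 and 7.

**Theorem 2 (two-bit feedback).**

(a) If $F$ is $M$-Lipschitz, MBS has $R_T\le\frac32+3\log_2(MT)\ln T$.

(b) If $M\ge16$ and $T\ge\log_2M$, every algorithm has $R_T\ge\frac1{24}\ln(MT)$ for some $M$-Lipschitz $F$. For every $T$, every algorithm has $R_T\ge T/4$ for some continuous $F$.

Sections 4 and 5 go beyond [1]. They are not needed for Theorems 1 and 2.

**Theorem 3 (sharp bounds).**

(a) The full-feedback minimax regret is $\frac14\ln T+O(\ln\ln T)$, both over continuous cdfs and over 2-Lipschitz cdfs.

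(b) There is a two-bit algorithm, knowing $T$ but not $M$, with $R_T\le48\ln(2MT)$ for every $M$-Lipschitz $F$.

Thus the two-bit minimax regret is $\Theta(\ln(MT))$ for $M\ge16$ and $T\ge\log_2M$. No result of [1] is used in any proof.

## 2. Proof of the main theorem

### Upper bound

Fix $t\ge2$ and sort $V_1,\dots,V_{2t}$. Almost surely they are distinct, and all orders are equally likely.

Suppose one of the two new valuations is among the $t-1$ smallest and the other is among the $t-1$ largest. Deleting them leaves the two middle values unchanged. FEM posts the average of those two values, so a trade occurs.

This event covers $2(t-1)^2$ of the $2t(2t-1)$ ordered pairs of ranks. Therefore

$$
r_t\le\frac12-\frac{2(t-1)^2}{2t(2t-1)}=\frac{3t-2}{2t(2t-1)}\le\frac3{4t}.
$$

Summing, with $r_1\le\frac12$, proves Theorem 1(a). ∎

### Lower bound

Draw $\theta$ uniformly from $[0,1]$. Give the valuations density $2\theta$ on $[0,\frac12]$ and $2(1-\theta)$ on $(\frac12,1]$. The cdf is 2-Lipschitz.

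Before round $t$, suppose $a-1$ valuations have fallen in the left half and $b-1$ in the right half. Put $N=a+b=2t$. The likelihood is proportional to $\theta^{a-1}(1-\theta)^{b-1}$, whose integral is $(a-1)!\,(b-1)!/(N-1)!$. This gives the two familiar facts behind Laplace's rule of succession: $a$ is uniform on $\{1,\dots,2t-1\}$, and the first two posterior moments of $\theta$ are

$$
m_1=\frac aN,\qquad m_2=\frac{a(a+1)}{N(N+1)}.
$$

Condition on the past and on the algorithm's random seed. If $P_t\le\frac12$, then $F(P_t)=s\theta$ with $s=2P_t$. The conditional probability of a trade is

$$
2(m_1s-m_2s^2)\le\frac{m_1^2}{2m_2}=\frac12-\frac{b}{2N(a+1)}. \tag{2}
$$

If $P_t>\frac12$, symmetry gives the same bound with $a$ and $b$ exchanged. Since $a+1\le N$ and $b+1\le N$,

$$
r_t\ge\frac{\mathbb E\min(a,b)}{2N^2}
=\frac1{8t^2}\cdot\frac{1+2+\dots+t+\dots+2+1}{2t-1}
=\frac1{8(2t-1)},
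$$

where $r_t$ is averaged over $\theta$. The average regret thus exceeds $\frac1{16}\ln T$, and so does the regret for some $\theta$. ∎

### Comparison with the original proof

The upper bound in [1] controls the deviation of $F(P_t)$ using Minkowski's integral inequality, Hoeffding's inequality, a Stieltjes change of variables and a Gaussian integral. The proof above uses none of these. Counting ranks is a classical device in distribution-free statistics [3]. It suffices here because a trade is itself an event about order.

The lower bound keeps the uniform prior of [1]; see also the earlier Bayesian argument in [2]. The proof in [1] uses a three-piece density, represents it through three auxiliary random sequences, modifies the algorithm's prices, reduces to estimating the parameter, and expands the error of the posterior mean. With a two-piece density, the single inequality (2) replaces these steps.

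## 3. Short proofs for two-bit feedback

### Proof of Theorem 2(a)

Assume $T\ge2$, since $R_1\le\frac12$, and put $L=3\ln T>2$. MBS, tuned as in [1], keeps an interval, initially $[0,1]$. In each *epoch* it repeatedly posts the midpoint $q$. Let $S$ be the sum of the $s$ signs collected in the epoch. Once a round ends with $S^2>2Ls$, the epoch ends. MBS keeps the left half if $S>0$ and the right half otherwise.

*Every epoch has expected regret at most $L$, whatever its price.* Condition on the history at its start. When it ends, or time runs out, $|S|\le\sqrt{2Ls}+2$. Put $x=\mu(q)^2\,\mathbb Es$. Wald's identity $\mathbb ES=\mu(q)\,\mathbb Es$ for bounded stopping times, followed by Jensen's inequality, gives

$$
x=\mu(q)\,\mathbb ES\le\sqrt{2Lx}+2\le L+\frac x2+2.
$$

By (1), the epoch's expected regret is $x/4\le L/2+1\le L$. So the first $\lfloor\log_2(MT)\rfloor$ epochs cost at most $L\log_2(MT)$.

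*All later epochs together cost at most $\frac32$.* Hoeffding's inequality says that a sum of $s$ independent signs exceeds its mean by $\sqrt{2Ls}$ with probability at most $e^{-L}=T^{-3}$, and likewise in the other direction. There are at most $T$ epochs and $T$ possible lengths. Hence, with probability at least $1-1/T$, no decision is made with $S\mu(q)<0$.

In that case the interval always contains a zero of $\mu$. Every later price is then within $1/(MT)$ of a zero and has $|\mu|\le2/T$, for a total cost of at most $2/T\le1$. The exceptional event contributes at most $\frac T2\cdot\frac1T=\frac12$. ∎

### Proof of Theorem 2(b)

We use the hard instances of [1], replacing its auxiliary game and induction by a count. Let $n\le T$. Cut $[0,1]$ into $2^{n+1}$ equal open cells, choose one at random, and make the valuations uniform on it. The cdf is $2^{n+1}$-Lipschitz.

Fix the algorithm's seed. Until a price lands in the chosen cell, each round costs $\frac12$ and returns two equal signs. Such feedback histories generate at most $2^n-1$ prices in the first $n$ rounds, and these prices miss more than half of the cells. The average regret is therefore at least $n/4$.

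Taking $n=T$ gives the linear bound. For $M\ge16$, take $n=\lfloor\log_2M\rfloor-1\ge\frac12\ln M$. Together with Theorem 1(b), this gives worst-case regret at least

$$
\max\left(\tfrac18\ln M,\ \tfrac1{16}\ln T\right)\ge\tfrac1{24}\ln(MT).\qquad∎
$$

## 4. The sharp constant: proof of Theorem 3(a)

Both arguments of Section 2 become sharp after a small change.

**Upper bound.** Post the lower of the two middle valuations instead of their average. A trade now occurs whenever one new valuation is among the $t-1$ smallest and the other is among the $t$ largest. This has probability $(t-1)/(2t-1)$, so $r_t\le1/(4t-2)$. By convexity of $1/x$,

$$
R_T\le\frac12+\frac14\sum_{t=2}^T\frac1{t-1/2}\le\frac12+\frac14\ln T.
$$

**Lower bound.** Draw $\theta$ from $\mathrm{Beta}(\alpha,\alpha)$ with $\alpha\ge9$. The posterior is $\mathrm{Beta}(a,b)$ with $N=a+b=2(\alpha+t-1)$, and (2) is unchanged. The conditional regret in round $t$ is at least

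$$
\frac1{2N}\cdot\frac{\min(a,b)}{\max(a,b)+1}
\ge\frac1{2N}\left(1-\frac{2|a-b|}N-\frac2N\right).
$$

The ratio $(a-b)/N$ is the posterior mean of $2\theta-1$. Its expected absolute value is therefore at most $\sqrt{\mathbb E(2\theta-1)^2}=(2\alpha+1)^{-1/2}$. Also $2/N\le1/\alpha$. Hence

$$
r_t\ge\frac{1-3/\sqrt\alpha}{4(\alpha+t-1)}.
$$

For $T\ge21$, take $\alpha=(\ln T)^2$. The average regret is at least

$$
\frac14\left(1-\frac3{\sqrt\alpha}\right)\ln\frac T\alpha\ \ge\ \frac14\ln T-\frac12\ln\ln T-\frac34.\qquad∎
$$

## 5. Closing the two-bit gap: proof of Theorem 3(b)

MBS pays order $\ln T$ per epoch because it cannot recover from a wrong decision. Horstein's probabilistic bisection [4] tolerates a constant error rate; see also [5]. Frazier, Henderson and Waeber [6] combine it with a separate sequential test at each point. As they explain, such tests pay at least an iterated-logarithm factor because the size of the bias is unknown.

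We use tests based on mixtures of bets, an idea going back to Ville and Robbins [7]. The new ingredient is that all tests share one mixture over *monotone* betting strategies. The cost of learning the sizes of the biases is then shared among all epochs.

### The mixture

Assume $T\ge2$ and put $J=\lceil\log_2T\rceil$. Each *label* in $\{-J,\dots,J\}$ has a *stake*. Label $0$ has stake $0$, and label $\pm j$ has stake $\pm2^{j-J-1}$ for $1\le j\le J$.

The algorithm posts one price per epoch. Sort the $k$ epochs opened so far by price, breaking ties by age. A *labeling* assigns them labels $\ell_1\le\dots\le\ell_k$ in this order. With $\ell_0=-J$ and $\ell_{k+1}=J$, its *weight* is

$$
\prod_{i=0}^k(1+\ell_{i+1}-\ell_i)^{-2}\ \ge\ 16^{-J}. \tag{3}
$$

The inequality holds because $1+d\le2^d$ for integers $d\ge0$, and the gaps sum to $2J$.

The *wealth* of a labeling is its weight times $\prod(1+gY)$. The product runs over all signs $Y$ seen so far, and $g$ is the stake assigned to the epoch in which $Y$ was seen. Let $Z$ be the total wealth of all labelings. Before the first epoch, $Z\le1$. Dynamic programming along the sorted epochs computes $Z$ in $O(kJ^2)$ arithmetic operations per round.

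*Opening an epoch multiplies $Z$ by at most $7$.* Indeed, the new label splits one gap $d$ of an old labeling, and

$$
\sum_{i=0}^d\frac1{(1+i)^2(1+d-i)^2}
=\frac1{(d+2)^2}\sum_{i=0}^d\left(\frac1{1+i}+\frac1{1+d-i}\right)^2
\le\frac{4\cdot\pi^2/6}{(d+2)^2}\le\frac7{(1+d)^2}.
$$

### The algorithm

Keep a probability density $f$ on $[0,1]$, initially uniform. Repeat the following until $T$ rounds have been played.

1. Open an epoch at the median $q$ of $f$. Let $Z_0$ be the value of $Z$ just after opening it.
2. Post $q$ until a round ends with $Z\ge32Z_0$.
3. Let $Z^+$ be the wealth of the labelings that give this epoch a positive label. If $Z^+\ge Z/2$, declare *high*, and multiply $f$ by $\frac32$ left of $q$ and by $\frac12$ right of $q$. Otherwise declare *low* and do the reverse.

Since $q$ is the median, $f$ remains a probability density. Let $K$ be the number of epochs opened.

### Step 1: few declarations are wrong

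Call *high* wrong if $\mu(q)\le1/T$, and call *low* wrong if $\mu(q)\ge-1/T$. We use Ville's inequality: a nonnegative supermartingale starting at $z$ ever reaches $u>0$ with probability at most $z/u$.

Condition on the history at the start of an epoch, and let $Z_n^+$ be the value of $Z^+$ after $n$ of its rounds. If $\mu(q)\le1/T$, each round multiplies $Z^+$ in conditional expectation by at most $(1+\frac1{2T})^2\le e^{1/T}$. Thus $e^{-n/T}Z_n^+$ is a supermartingale. Declaring *high* requires $Z_n^+\ge16Z_0$ for some $n\le T$. So a wrong *high* has probability at most $eZ_0^+/(16Z_0)$.

The same argument applied to $Z-Z^+$ bounds the probability of a wrong *low* by $e(Z_0-Z_0^+)/(16Z_0)$. The two bounds add to $e/16$. Summing over epochs, the number $D$ of wrong declarations satisfies $\mathbb ED\le\frac e{16}\mathbb EK$.

### Step 2: there are few epochs

The function $\mu$ is $2M$-Lipschitz and rises from $-1$ to $1$. So the interval $I=\{p:|\mu(p)|\le1/T\}$ has length at least $1/(MT)$.

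A declaration that is not wrong multiplies $f$ by $\frac32$ on all of $I$. A wrong one multiplies it by at least $\frac12$. After the first $K-1$ declarations,

$$
1\ge\int_If\ge\frac{(3/2)^{K-1}\,3^{-D}}{MT}.
$$

Take logarithms and expectations. Since $\ln\frac32-\frac e{16}\ln3>\frac15$, Step 1 gives

$$
\mathbb EK\le5\ln(2MT). \tag{4}
$$

### Step 3: regret forces wealth to grow

One round multiplies $Z$ by at most $\frac94$. An epoch, including its opening, therefore multiplies $Z$ by at most $7\cdot32\cdot\frac94=504$. At the end, $Z\le504^K$.

Let $g(p)$ be $\mu(p)/2$ rounded toward zero to a stake. If $g(p)\ne0$, then $g(p)/\mu(p)\in[\frac14,\frac12]$, so $g\mu-g^2\ge\frac3{16}\mu^2$ at $p$. If $g(p)=0$, then $|\mu(p)|<2/T$. In both cases,

$$
\tfrac12\mu^2\le\tfrac83(g\mu-g^2)+2/T^2. \tag{5}
$$

Because $g$ is nondecreasing, it defines a labeling, whichever prices were posted. The wealth of this labeling is at most $504^K$. Take logarithms and expectations, using (3) and the inequality $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$. This gives

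$$
2\sum_{t=1}^T\mathbb E\big[g(P_t)\mu(P_t)-g(P_t)^2\big]\le\mathbb EK\cdot\ln504+J\ln16.
$$

Finally, $J\ln16\le4\ln(2T)$, and necessarily $M\ge1$. Combining with (1), (4) and (5),

$$
R_T\le\tfrac43(5\ln504+4)\ln(2MT)+\tfrac2T\le47\ln(2MT)+1\le48\ln(2MT).\qquad∎
$$
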